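\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathfrak g}
\newcommand{\K}{\mathfrak k}
\newcommand{\Pp}{\mathfrak p}
\newcommand{\T}{\mathfrak t}
\newcommand{\Hh}{\mathfrak h}
\newcommand{\Ss}{\mathfrak s}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}

\title{On Multiplicity-Free Tempered Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
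A formula of Hochs, Song and Wu expresses the $K$-multiplicities of a tempered representation of a real reductive group $G$ as indices on the reduced spaces of a coadjoint orbit $G/H$. If these spaces are points, the representation is multiplicity-free. They conjectured the converse, under the hypothesis that all tempered representations attached to the Cartan subgroup $H$ are multiplicity-free. We prove this conjecture in a stronger form: one multiplicity-free representation is enough, as soon as its Harish-Chandra parameter is at least $14$ on every positive imaginary coroot. The constant does not depend on $G$. For the discrete series we determine the best constant, which is $3$. The proof uses two explicit invariants whose Poisson bracket does not vanish on the nilpotent cone, together with the Parthasarathy--Ranga Rao--Varadarajan determinant.
\end{abstract}

\section{Introduction}

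Let $G$ be a connected, linear, real reductive Lie group with compact center, and let $K$ be the maximal compact subgroup fixed by a Cartan involution $\theta$. We write $\G_0=\K_0\oplus\Pp_0$ for the Cartan decomposition, and omit the subscript for complexifications. A representation of $G$, or a $(\G,K)$-module, is called \emph{multiplicity-free} if every irreducible representation of $K$ occurs in it at most once.

Let $H=TA$ be a $\theta$-stable Cartan subgroup, and $P=MAN$ a corresponding cuspidal parabolic subgroup. The tempered representations attached to $H$ are the induced representations
\begin{equation}\label{induced}
\pi=\Ind_P^G(\sigma\otimes e^{i\nu}\otimes 1),\qquad \nu\in\mathfrak a_0^*,
\end{equation}
where $\sigma$ is a discrete series representation of $M$, or a limit of such. If $\lambda\in i\T_0^*$ is the Harish-Chandra parameter of $\sigma$, then $\pi$ has infinitesimal character $\lambda+i\nu$. The restriction $\pi|_K$ is independent of $\nu$. For these facts see \cite{Kna}.

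The classical counterpart of $\pi$ is the coadjoint orbit $\Oo\cong G/H$ through a regular element of $\Hh_0^*$. The action of $K$ on $\Oo$ is Hamiltonian, its moment map $\Phi:\Oo\to\K_0^*$ being restriction of linear forms, and the reduced spaces are
\[
\Oo_\mu=\Phi^{-1}(K.\mu)/K,\qquad \mu\in\K_0^*.
\]
Extending Paradan's formula for the discrete series \cite{Pa}, Hochs, Song and Wu \cite{HSW} showed that the multiplicities in $\pi|_K$ are, up to sign, indices of Spin$^c$ Dirac operators on such reduced spaces. It follows that $\pi$ is multiplicity-free if all nonempty reduced spaces are points. They verified this condition for $SU(n,1)$, $SO_0(n,1)$ and $SO_0(2,2)$, recovering results of Koornwinder \cite{Koo}, and proposed the following converse.

\begin{conj}[Hochs, Song, Wu \cite{HSW}]\label{conj}
If every tempered representation attached to $H$ is multiplicity-free, then all nonempty reduced spaces of the corresponding orbits $G/H$ are points.
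\end{conj}

The hypothesis involves the whole series because a reduced space of positive dimension is expected to show up only in the semiclassical limit $\lambda\to\infty$. Its index at one given parameter may well be $0$ or $1$. The closest earlier results likewise concern infinite families of representations. Guillemin and Sternberg \cite{GS} introduced Poisson commutativity of invariants as the classical form of multiplicity one. Kr\"amer \cite{Kr}, Kobayashi and Oshima \cite{KO} and Kitagawa \cite{Ki} characterized multiplicity one or uniform boundedness in families. Cooper \cite{Co} and Knop \cite{Kno} determined when $U(\G)^K$ is commutative. For individual modules with bounded multiplicities, Penkov and Serganova \cite{PS} studied the polynomial identities satisfied by the image of $U(\G)^K$.

In this paper we prove Conjecture \ref{conj}, and show that no limit needs to be taken. A single representation already detects the dimension of the reduced spaces, provided its parameter keeps a fixed distance from the walls, the same for all groups.

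The method is as follows. When the reduced spaces are not points, we find two $K$-invariant polynomials on $\G^*$, given by one formula for all groups, whose Poisson bracket has degree at most $13$ and is nonzero on the nilpotent cone. Their quantizations commute in any multiplicity-free module. The annihilator of such a module therefore contains a nonzero harmonic element of degree at most $13$. The determinant of \cite{PRV} is an explicit polynomial in the infinitesimal character, and it shows that this can only happen near a wall. For the discrete series we then use the same Poisson bracket to find a $K$-type of multiplicity at least two, which gives the optimal constant.

\section{Statement of the result}

Recall that a root of $(\G,\Hh)$ is \emph{imaginary} if it vanishes on $\mathfrak a$. The imaginary roots are the roots of $M$. We call a real simple Lie algebra \emph{large} if it is noncompact and not isomorphic to any $\mathfrak{so}(n,1)$ or $\mathfrak{su}(n,1)$.

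\begin{theo}\label{main}
Let $\pi$ be the representation \eqref{induced}, with $\sigma$ in the discrete series of $M$, and let $\Oo$ be any regular semisimple coadjoint orbit of $G$. Assume one of the following.
\begin{itemize}
\item[(i)] $|\la\lambda,\alpha^\vee\ra|\ge 14$ for every imaginary root $\alpha$.
\item[(ii)] $H$ is compact, and $\la\lambda,\alpha^\vee\ra\ge3$ for every compact root $\alpha$ that is simple in the positive system defined by $\lambda$.
\end{itemize}
Then the following are equivalent.
\begin{itemize}
\item[(a)] $\pi$ is multiplicity-free.
\item[(b)] Every nonempty reduced space $\Oo_\mu$ is a point.
\item[(c)] $\G_0$ has no large simple ideal.
\end{itemize}
\end{theo}

The equivalence of (b) and (c) does not involve $\pi$. In case (i), the implication (a)$\Rightarrow$(c) comes from a statement which requires neither temperedness nor unitarity.

\begin{theo}\label{general}
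Suppose that $\G_0$ has a large simple ideal. Let $V\ne0$ be a multiplicity-free $(\G,K)$-module with infinitesimal character $\Lambda$. Then there is a root $\alpha$ of that ideal such that
\[
\la\Lambda,\alpha^\vee\ra\in\{1,2,\ldots,13\}.
\]
\end{theo}

\begin{cor}\label{cor}
Conjecture \ref{conj} is true. Its hypothesis holds for one Cartan subgroup if and only if it holds for all of them, and this is the case exactly when $\G_0$ has no large simple ideal.
\end{cor}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The large simple Lie algebras are those of the noncompact simple groups with Kazhdan's property (T). We borrow from that subject the reduction to three minimal cases.
\item If one assumes multiplicity one for the whole series, there is a shorter route to (c). Every nonzero ideal of $U(\G)$ meets the center \cite[4.2.2]{Di}, so the hypothesis forces $U(\G)^K$ to be commutative, and \cite{Co,Kno} apply. This argument says nothing about an individual representation.
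\item We do not claim that $14$ is optimal in (i). The next example shows that $3$ is optimal in (ii), and hence that some condition on $\lambda$ is necessary.
\end{enumerate}

\noindent{\bf Example.}
Let $G=Sp(4,\R)$ and $K=U(2)$. For integers $l\ge1$ and $m\ge0$, let $\pi$ be the holomorphic discrete series representation with $\lambda=(l+m+1,l)$. The only compact simple root is $\alpha=\varepsilon_1-\varepsilon_2$, and $\la\lambda,\alpha^\vee\ra=m+1$. Up to a character of $K$,
\[
\pi|_K=S^m(\C^2)\otimes S(S^2\C^2)=V_{(m,0)}\otimes\bigoplus_{a\ge b\ge0}V_{(2a,2b)}.
\]
By the Clebsch--Gordan rule the summand $(a,b)$ contributes the highest weights $(2a+j,\,2b+m-j)$ with $\max(0,m-2a+2b)\le j\le m$. A given highest weight fixes the parity of $j$, so the largest multiplicity is $1+\lfloor m/2\rfloor$. Thus $\pi$ is multiplicity-free precisely when $\la\lambda,\alpha^\vee\ra\le2$. But $\mathfrak{sp}(4,\R)$ is large, so (b) and (c) fail for all $l,m$.

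\section{Some invariant theory}

Choose an invariant, $\theta$-invariant symmetric bilinear form $\la\ ,\ \ra$ on $\G_0$ which is negative definite on $\K_0$ and positive definite on $\Pp_0$. We use it to identify $\G^*$ with $\G$. The Poisson bracket on $S(\G)=\C[\G]$ is then
\begin{equation}\label{poisson}
\{f,g\}(z)=\la z,[\nabla f(z),\nabla g(z)]\ra .
\end{equation}
Write $z=x+y$ with $x\in\K$ and $y\in\Pp$, so that the moment map is $z\mapsto x$. Consider the $K$-invariant polynomials
\begin{equation}\label{aj}
a_j(z)=\la(\ad x)^{2j}y,\,y\ra,\qquad j\ge0,
\end{equation}
of degree $2j+2$. For the pair $(\mathfrak{sl}_3,\mathfrak{so}_3)$, invariants of this kind are familiar as ``missing labels'' \cite{JMPW}. The $\K$- and $\Pp$-components of the gradient are
\begin{equation}\label{grad}
\nabla_\K a_j=\sum_{r+s=2j-1}(-1)^r\big[(\ad x)^sy,(\ad x)^ry\big],\qquad
\nabla_\Pp a_j=2(\ad x)^{2j}y .
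\end{equation}
Let $\Nn\subset\G$ be the nilpotent cone. It is irreducible, and the regular nilpotent orbit $\Nn_{reg}$ is open and dense in it \cite{Kos}.

\begin{prop}\label{bracket}
Let $\G_0$ be a large simple Lie algebra. Then there are indices $1\le i<j\le3$ such that $\{a_i,a_j\}$ does not vanish identically on $\Nn$. If $\G_0$ has real rank at least two, one may take $(i,j)=(1,2)$.
\end{prop}

\begin{proof}
If the real rank is at least two, $\G_0$ contains a subalgebra $\Ss_0$ isomorphic to $\mathfrak{sl}(3,\R)$ or $\mathfrak{sp}(4,\R)$ \cite[I.1.6.2]{Ma}. If it is one, then $\G_0$ is $\mathfrak{sp}(n,1)$ with $n\ge2$ or $\mathfrak f_{4(-20)}$, and contains $\Ss_0=\mathfrak{sp}(2,1)$. After a conjugation, $\theta$ restricts to a Cartan involution of $\Ss_0$ \cite{Mo}. The form is then nondegenerate on $\Ss$. By \eqref{poisson} and \eqref{grad}, the value of $\{a_i,a_j\}$ at a point of $\Ss$ is the same whether it is computed in $\Ss$ or in $\G$. Nilpotent elements of $\Ss$ are nilpotent in $\G$, so we may assume $\G_0=\Ss_0$.

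Let $r$ be the rank of $\K$. In the three cases, the triple $(\dim\Nn,\dim\K,r)$ equals $(6,3,1)$, $(8,4,2)$ and $(18,13,3)$. Hence always
\begin{equation}\label{count}
\dim\Nn-\dim\K=r+2 .
\end{equation}
Let $F$ be the polynomial map on $\Nn$ whose components are $r$ generators of $\C[\K]^K$, evaluated at $x$, together with $a_1,a_2$ in the first two cases and $a_1,a_2,a_3$ in the third.

Suppose that these $a_j$ commute on $\Nn$. Since invariant functions of $x$ commute with all $K$-invariant functions, all components of $F$ then commute. Take $z\in\Nn_{reg}$ with $x$ regular semisimple in $\K$, and let $e$ be the dimension of its stabilizer in $\K$. The Hamiltonian vectors of the components of $F$ span an isotropic subspace of the symplectic orthogonal $(\K.z)^\perp\subset T_z\Nn_{reg}$. This orthogonal has dimension $r+2+e$ by \eqref{count}. Its radical is $\K_x.z$, of dimension $r-e$. An isotropic subspace thus has dimension at most $r+1$, and so
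\begin{equation}\label{rank}
\operatorname{rank}\,d_zF\le r+1 .
\end{equation}
We will show that such points $z$ exist, so that they are dense in $\Nn$, and that the image of $F$ has dimension at least $r+2$. This contradicts \eqref{rank}.

Let $\T'\subset\K$ be a Cartan subalgebra. Its nonzero weights on $\Pp$ have multiplicity one, and they form two, three and four pairs $\pm\beta$ respectively. For $x\in\T'$ put $q_\beta=\la y_\beta,y_{-\beta}\ra$, where $y_\beta$ is the component of $y$ of weight $\beta$. Then
\begin{equation}\label{vander}
a_j=2\sum_{\pm\beta}\beta(x)^{2j}q_\beta ,
\end{equation}
with one term for each pair. This holds for $j\ge1$, and in the last two cases also for $j=0$, because zero is then not a weight. Moreover $a_0=-\la x,x\ra$ on $\Nn$. For generic $x$ the numbers $\beta(x)^2$ are distinct and nonzero. By Vandermonde's determinant, $F(z)$ therefore determines $x$ and all the $q_\beta$ up to finitely many choices. So it suffices to show that $x\in\T'$ and two independent linear combinations of the $q_\beta$ can be prescribed generically, with $x+y$ nilpotent. In what follows we rescale the $q_\beta$ by nonzero constants.

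\smallskip
\emph{The case $\mathfrak{sl}(3,\R)$.} Realize $\Pp$ as the traceless matrices which are symmetric about the antidiagonal. Then
\[
z=\begin{pmatrix}c+x_1&u&v\\u'&-2c&u\\v'&u'&c-x_1\end{pmatrix},
\qquad q_1=uu',\quad q_2=vv'.
\]
With $w=u^2v'$ and $w'=u'^2v$, so that $ww'=q_1^2q_2$, we have
\[
\tr z^2=2x_1^2+6c^2+4q_1+2q_2,\qquad
\det z=2c\,(x_1^2-c^2-q_1+q_2)+w+w'.
\]
Let $x_1$ and nonzero $q_1,q_2$ be given. Solve $\tr z^2=0$ for $c$, and then $\det z=0$ for $w+w'$. Now $w,w'$ are the roots of a quadratic equation, and are nonzero. They are realized by $u=1$, $u'=q_1$, $v'=w$, $v=q_2/w$.

\smallskip
\emph{The case $\mathfrak{sp}(4,\R)$.} Here
\[
z=\begin{pmatrix}X&B\\C&-X\end{pmatrix},\qquad X=\diag(x_1,x_2),
\]
with $B,C$ symmetric, and $q_1=B_{11}C_{11}$, $q_2=B_{22}C_{22}$, $q_3=B_{12}C_{12}$. The only $\T'$-invariant monomials of degree at most four which are not products of the $q_i$ are
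\[
w=B_{11}B_{22}C_{12}^2,\qquad w'=C_{11}C_{22}B_{12}^2 .
\]
They satisfy $ww'=q_1q_2q_3^2$. The part of $\det z$ of degree four in $y$ is $\det B\det C$. Hence
\[
\tr z^2=2(x_1^2+x_2^2+q_1+q_2+2q_3),\qquad \det z=R(x,q)-w-w'
\]
for some polynomial $R$, and $z$ is nilpotent when both expressions vanish. Given generic $x,q_1,q_2$, solve the first equation for $q_3\ne0$ and the second for $w+w'$. The resulting $w,w'$ are realized by $B_{11}=w$, $B_{22}=C_{12}=1$, the other entries being determined by the $q_i$.

\smallskip
\emph{The case $\mathfrak{sp}(2,1)$.} Let $D=\diag(1,-1)$, and let $Y^\dagger$ denote the adjugate of a $2\times2$ matrix $Y$. Then
\[
z=\begin{pmatrix}x_1D&0&Y_1\\0&x_2D&Y_2\\-Y_1^\dagger&-Y_2^\dagger&x_3D\end{pmatrix}.
\]
Put $\delta_i=\det Y_i$ and
\[
S_i=Y_i^\dagger DY_i=\begin{pmatrix}\sigma_i&b_i\\c_i&-\sigma_i\end{pmatrix},
\qquad b_ic_i=\delta_i^2-\sigma_i^2 .
\]
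The product of the diagonal entries of $Y_i$ is $(\sigma_i+\delta_i)/2$, and that of the other two entries is $(\sigma_i-\delta_i)/2$. These are the four $q_\beta$. If $\delta_i\ne0$, then $S_i=\delta_iY_i^{-1}DY_i$, so every traceless matrix of determinant $-\delta_i^2$ occurs as $S_i$.

Write $u=s^2$ and $u_i=u-x_i^2$. Taking the Schur complement of the first two blocks gives
\begin{align*}
\det(s-z)&=u_1u_2\det\Big(s-x_3D+\sum_{i=1}^2\frac{s\delta_i+x_iS_i}{u_i}\Big)\\
&=u_1u_2(u-x_3^2)+u_2(2u\delta_1+\delta_1^2+2x_1x_3\sigma_1)\\
&\quad+u_1(2u\delta_2+\delta_2^2+2x_2x_3\sigma_2)+2u\delta_1\delta_2-x_1x_2\tr(S_1S_2).
\end{align*}
We want this to equal $u^3$. Choose $x,\delta_1,\sigma_1$ generically. The coefficient of $u^2$ determines $\delta_2\neq0$, that of $u$ then determines $\sigma_2$, and the constant term determines
\[
\tr(S_1S_2)=2\sigma_1\sigma_2+b_1c_2+c_1b_2 .
\]
Fix $b_1,c_1$ with $b_1c_1=\delta_1^2-\sigma_1^2\ne0$. The sum and the product of $b_1c_2$ and $c_1b_2$ are now prescribed, and solving a quadratic equation yields $b_2,c_2$. This completes the last case.
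\end{proof}

In the absence of large ideals we use the following description of the invariants.

\begin{theo}[Cooper \cite{Co}, Knop \cite{Kno}]\label{knop}
Let $(\G,\K)$ be $(\mathfrak{sl}_{n+1},\mathfrak{gl}_n)$ or $(\mathfrak{so}_{n+1},\mathfrak{so}_n)$. Then $S(\G)^\K$ is generated by $S(\G)^\G$ and $S(\K)^\K$, and $U(\G)^\K$ is commutative.
\end{theo}

The same conclusions are trivially true when $\G=\K$, and they pass to direct sums. Since $K$ is connected, they hold for $S(\G)^K$ and $U(\G)^K$ whenever (c) is satisfied.

\begin{proof}[Proof that {\rm(b)} and {\rm(c)} are equivalent]
Assume (c). By Theorem \ref{knop}, every $K$-invariant polynomial is constant on $\Phi^{-1}(K.\mu)\subset\Oo$. Invariant polynomials separate the orbits of a compact group, so this set is empty or a single orbit.

Assume (b), and suppose that $\G_0$ has a large simple ideal. Pull back the polynomials $a_i,a_j$ of Proposition \ref{bracket} by the projection onto this ideal, and let $f=\{a_i,a_j\}$. The Hamiltonian flow of $a_i$ on $\Oo$ preserves $\Phi$. By (b) each trajectory stays in one $K$-orbit, on which $a_j$ is constant. Thus $f$ vanishes on $\Oo$, and hence on the complex orbit through a point $\eta\in\Oo$, in which $\Oo$ is Zariski dense.

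Since $f$ is homogeneous, it vanishes on the complex orbit of $t\eta$ for all $t\ne0$. Let $e$ be nilpotent. Replacing $\eta$ by a complex conjugate point of its orbit, we may assume that $e$ and $\eta$ lie in a common Borel subalgebra. As $\eta$ is regular semisimple, $e+t\eta$ lies in the complex orbit of $t\eta$. Letting $t\to0$ gives $f(e)=0$, contrary to Proposition \ref{bracket}.
\end{proof}

\section{The passage to the enveloping algebra}

In this section we prove Theorem \ref{general}, case (i) of Theorem \ref{main}, and Corollary \ref{cor}.

For the moment let $\G$ be any complex semisimple Lie algebra. Let $U_d$ be the standard filtration of $U(\G)$, let $Z$ be the center, and let $\mathcal H\subset U(\G)$ be the symmetrization of the space of harmonic polynomials. We need three classical facts.

First, by Kostant \cite{Kos}, multiplication $\mathcal H\otimes Z\to U(\G)$ is an isomorphism of filtered $\G$-modules. For a finite-dimensional simple module $E$, the dimension of $\Hom_\G(E,\mathcal H)$ equals that of the zero weight space $E_0$.

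Second, by Duflo \cite{Du}, every primitive ideal with infinitesimal character $\Lambda$ is the annihilator of a simple highest weight module $L(\mu)$ with $\mu+\rho\in W\Lambda$.

Third, for $\varphi\in\Hom_\G(E,\mathcal H)$ and $v\in E_0$, let $P_\mu(\varphi,v)$ be the scalar by which $\varphi(v)$ acts on a highest weight vector of weight $\mu$. It depends polynomially on $\mu$.

\begin{theo}[Parthasarathy, Ranga Rao, Varadarajan \cite{PRV}]\label{prv}
Up to a nonzero constant, the determinant of the pairing $P_\mu$ is
\[
\prod_{\alpha>0}\ \prod_{k\ge1}\big(\la\mu+\rho,\alpha^\vee\ra-k\big)^{\dim E_{k\alpha}} .
\]
\end{theo}

\begin{lemma}\label{wall}
Let $V\ne0$ be a $\G$-module with infinitesimal character $\Lambda$. Suppose that $V$ is annihilated by an element $C\in U_d$ whose symbol in $S^d(\G)$ does not vanish identically on $\Nn$. Then for some root $\alpha$, the number $k=\la\Lambda,\alpha^\vee\ra$ is an integer with $1\le k\le 3d/2$. If $\G$ has no ideal of type $G_2$, one has $k\le d$.
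\end{lemma}

\begin{proof}
Expand $C$ in $\mathcal H\otimes Z$, and replace each central factor by the scalar through which it acts on $V$. This gives an element $h\in\mathcal H\cap U_d$ which annihilates $V$. The symbols of degree $d$ of $C$ and $h$ differ by an element of the ideal generated by the invariants without constant term. They agree on $\Nn$, so $h\ne0$.

The annihilator of $V$ is a proper two-sided ideal, and in particular stable under the adjoint action. It therefore contains a simple submodule $E\subset\mathcal H\cap U_d$. It also lies in a maximal ideal, which by Duflo's theorem annihilates some $L(\mu)$ with $\mu+\rho\in W\Lambda$. For the inclusion $\varphi:E\to\mathcal H$ we get $P_\mu(\varphi,v)=0$ for all $v\in E_0$. Hence $P_\mu$ is degenerate.

By Theorem \ref{prv} there are a root $\alpha$ and an integer $k\ge1$ with $\la\mu+\rho,\alpha^\vee\ra=k$ and $E_{k\alpha}\ne0$. Since $E\subset U_d$, the weight $k\alpha$ is a sum of at most $d$ roots. Pairing with $\alpha^\vee$ gives $2k\le3d$, and $2k\le2d$ outside type $G_2$. Finally, replace $\alpha$ by the appropriate Weyl conjugate.
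\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\G'$ be the complexification of the large ideal, and choose $a_i,a_j\in S(\G')$ as in Proposition \ref{bracket}. Their symmetrizations $A_i,A_j\in U(\G')$ commute with $K$. As $V$ is multiplicity-free, they act by scalars on each $K$-type. So $C=[A_i,A_j]$ annihilates $V$.

The element $C$ has degree $d=2i+2j+3$ and symbol $\{a_i,a_j\}$, and Lemma \ref{wall} applies to $V$ as a $\G'$-module. If the ideal has real rank at least two, then $d=9$, and the integer $k$ is at most $27/2$. If it has real rank one, then $d\le13$ and $\G'$ is of type $C_n$ or $F_4$. In both cases $k\le13$.
\end{proof}

Call $\nu\in\mathfrak a_0^*$ \emph{regular} if $\la\nu,\alpha^\vee\ra\ne0$ for every root $\alpha$ which is not imaginary. If $\sigma$ is in the discrete series and $\nu$ is regular, then \eqref{induced} is irreducible by a theorem of Harish-Chandra; see \cite[Chapter XIV]{Kna}.

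\begin{proof}[Proof of Theorem \ref{main} in case {\rm(i)}]
Since $\pi|_K$ does not depend on $\nu$, we may take $\nu$ regular. Let $V$ be the $(\G,K)$-module of $\pi$, with infinitesimal character $\Lambda=\lambda+i\nu$. Both $\lambda$ and $\nu$ are real on coroots. So $\la\Lambda,\alpha^\vee\ra$ is not real unless $\alpha$ is imaginary, and in that case its absolute value is at least $14$. Theorem \ref{general} now shows that (a) implies (c).

Conversely, assume (c). In an irreducible $(\G,K)$-module, each nonzero multiplicity space is a finite-dimensional simple module over $U(\G)^K$ \cite[9.1.12]{Di}. This algebra is commutative by Theorem \ref{knop}, so the multiplicity spaces have dimension one. Hence (c) implies (a). This implication uses neither (i) nor (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The group $M$ has discrete series representations whose parameters are arbitrarily far from the walls. Choose one satisfying (i), and take $\nu$ regular. If the resulting irreducible tempered representation is multiplicity-free, then (c) holds, and so (b) holds for every regular semisimple orbit. This proves the conjecture.

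Conversely, we have just seen that (c) makes every irreducible $(\G,K)$-module multiplicity-free. It also gives (b) for all $H$, and then the multiplicity formula of \cite{HSW} covers the remaining representations \eqref{induced}.
\end{proof}

\section{Counting $K$-types}

It remains to prove (a)$\Rightarrow$(c) in case (ii). Thus $H=T\subset K$, and $\pi$ belongs to the discrete series. We assume that $\G_0$ has a large simple ideal, with complexification $\G'$, and exhibit a $K$-type of multiplicity at least two. Since this ideal has a compact Cartan subalgebra, $\G'$ is simple.

Let $\Psi=\Psi_c\cup\Psi_n$ be the positive system defined by $\lambda$, divided into compact and noncompact roots, with half sums $\rho=\rho_c+\rho_n$. As $G$ is linear, $\lambda$ is integral, so $\lambda-\rho$ is dominant. The lowest $K$-type of $\pi$ has highest weight $\mu_0=\lambda+\rho-2\rho_c$. For every simple root $\alpha$ of $\Psi_c$ we have
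\begin{equation}\label{two}
\la\mu_0,\alpha^\vee\ra=\la\lambda,\alpha^\vee\ra+\la\rho,\alpha^\vee\ra-2\ge2 .
\end{equation}
Indeed, if $\alpha$ is simple in $\Psi$ this is (ii), and otherwise $\la\lambda,\alpha^\vee\ra\ge\la\rho,\alpha^\vee\ra\ge2$.

Let $\Pp^\pm$ be the sum of the root spaces for $\pm\Psi_n$. The weights of the homogeneous polynomials of degree $d$ on $\Pp^-$ are the sums of $d$ elements of $\Psi_n$. For $\alpha\in\Psi_c$, a root vector $X_{-\alpha}$ acts on $\Pp^-$, and hence on $\C[\Pp^-]$. We use the following standard form of Blattner's formula, in which there is no cancellation.

\begin{lemma}\label{blattner}
If $\mu=\mu_0+\gamma$ is a dominant weight of $K$, its multiplicity in $\pi$ is the dimension of the space of $f\in\C[\Pp^-]$ of weight $\gamma$ such that
\begin{equation}\label{kill}
X_{-\alpha}^{\la\mu,\alpha^\vee\ra+1}f=0\qquad\text{for all simple roots $\alpha$ of }\Psi_c .
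\end{equation}
\end{lemma}

\begin{proof}
Let $B\subset K_\C$ be the Borel subgroup with roots $-\Psi_c$, and put $Y=K_\C\times_B\Pp^-$. A character $\xi$ of $B$ defines a line bundle $L_\xi$ on $Y$. Blattner's formula, proved by Hecht and Schmid \cite{HS}, together with the Borel--Weil--Bott theorem, says that
\[
\pi|_K=\sum_i(-1)^iH^i(Y,L_{\mu_0}).
\]
The canonical bundle of $Y$ is $L_{2\rho_n-2\rho_c}$, and
\[
\mu_0-(2\rho_n-2\rho_c)=(\lambda-\rho)+2\rho_c
\]
is strictly dominant for $K$. The corresponding line bundle is relatively ample for the projective morphism $Y\to\Pp$. By the relative Kodaira vanishing theorem \cite[Theorem 1-2-3]{KMM}, only $H^0$ survives.

Frobenius reciprocity now identifies the multiplicity space of $V_\mu$ with $\Hom_B(V_\mu,\C[\Pp^-]\otimes\C_{\mu_0})$. As a $B$-module, $V_\mu$ is generated by its highest weight vector, with defining relations \eqref{kill}.
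\end{proof}

We also need a short linear relation between noncompact roots. It is supplied by the Poisson bracket of Section 3.

\begin{lemma}\label{quad}
There are four noncompact roots of $\G'$, not necessarily distinct, whose sum is zero and no two of which are opposite.
\end{lemma}

\begin{proof}
We work in $\G'$, and drop the prime. Let $f=\{a_i,a_j\}\ne0$ be as in Proposition \ref{bracket}. Since $f$ is $K$-invariant, its restriction to $\T\oplus\Pp$ is nonzero. By \eqref{poisson} and \eqref{grad}, this restriction is a combination of $T$-invariant monomials of degree two and four in the root coordinates of $y$, with coefficients depending on $x$. If the lemma were false, it would be a polynomial in $x$ and the products $y_\beta y_{-\beta}$.

Let $\tau$ be the Chevalley anti-automorphism, which fixes $\T$ and exchanges the root vectors $X_\beta$ and $X_{-\beta}$. It commutes with $\theta$ and preserves every $a_j$. It reverses Poisson brackets, so $f\circ\tau=-f$. But $\tau$ fixes every polynomial in $x\in\T$ and the $y_\beta y_{-\beta}$. This is a contradiction.
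\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm(ii)}]
All roots and polynomials below belong to $\G'$. For compact roots of the other ideals, condition \eqref{kill} is then automatic. Suppose that $\gamma$ is dominant for $K$, and that $f$ has weight $\gamma$. By \eqref{two}, the left hand side of \eqref{kill} has a weight $\gamma'$ with
\begin{equation}\label{low}
\la\gamma',\alpha^\vee\ra=-\la\gamma,\alpha^\vee\ra-2\la\mu_0,\alpha^\vee\ra-2\le-\la\gamma,\alpha^\vee\ra-6 .
\end{equation}

Assume first that $\G'$ is not of type $G_2$. Then every weight occurring in degree $d$ pairs with $\alpha^\vee$ to at least $-2d$. So \eqref{low} shows that \eqref{kill} holds whenever $f$ has degree at most two. Sorting the roots of Lemma \ref{quad} by sign, we find that one of the following two sets is nonempty:
\begin{itemize}
\item the set $\Gamma_2$ of weights of multiplicity at least two in $S^2(\Pp^+\cap\G')$;
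\item the set $\Gamma_3$ of roots in $\Psi_n$ which are weights of $S^3(\Pp^+\cap\G')$.
\end{itemize}
Choose a nonempty one, and let $\gamma$ be an element of maximal height in it. Then $\gamma$ is dominant for $K$. For if $\alpha\in\Psi_c$ and $\la\gamma,\alpha^\vee\ra<0$, then $X_\alpha$ is injective on the $\gamma$-weight space of each $S^d(\Pp)$, and it preserves $S^d(\Pp^+\cap\G')$. So $\gamma+\alpha$ would belong to the same set.

If $\gamma\in\Gamma_2$, there are two independent quadratic polynomials of weight $\gamma$, and both satisfy \eqref{kill}.

If $\gamma\in\Gamma_3$, there are a linear and a cubic polynomial of weight $\gamma$, and the linear one satisfies \eqref{kill}. Suppose that the cubic one fails \eqref{kill} for some $\alpha$. By \eqref{low} we must have $\la\gamma,\alpha^\vee\ra=0$, $\la\mu_0,\alpha^\vee\ra=2$, and
\[
\gamma-3\alpha=\beta_1+\beta_2+\beta_3,\qquad \beta_i\in\Psi_n,\quad\la\beta_i,\alpha^\vee\ra=-2 .
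\]
Thus $\alpha$ is short, the roots $\beta_i$ and $\beta_i+2\alpha$ are long, and
\[
\gamma+\alpha=(\beta_1+2\alpha)+(\beta_2+2\alpha)+\beta_3
\]
is a sum of three long roots in $\Psi_n$. The long roots span a simply laced root lattice. In it all squared lengths are multiples of $2|\alpha|^2$, and the vectors of squared length $2|\alpha|^2$ are roots. Since
\[
0<|\gamma+\alpha|^2=|\gamma|^2+|\alpha|^2\le3|\alpha|^2 ,
\]
it follows that $\gamma+\alpha$ is a root. It is positive and noncompact, so it lies in $\Gamma_3$, contrary to the choice of $\gamma$. Hence the cubic polynomial satisfies \eqref{kill} as well.

Finally let $\G'$ be of type $G_2$. It has two positive compact roots, a short one $\alpha_s$ and a long one $\alpha_l$. Label each weight by its pairings with $\alpha_s^\vee$ and $\alpha_l^\vee$. The noncompact roots are then $(\pm1,\pm1)$ and $(\pm3,\pm1)$, and $\Psi_n$ contains $(1,1)$ and $(3,1)$. If it contains $(-1,1)$, take
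\[
\gamma=(2,2)=(1,1)+(1,1)=(3,1)+(-1,1).
\]
Otherwise it contains $(1,-1)$ and $(3,-1)$, and we take
\[
\gamma=(4,0)=(3,1)+(1,-1)=(1,1)+(3,-1).
\]
Weights in degree two pair to at least $-6$ with $\alpha_s^\vee$ and to at least $-2$ with $\alpha_l^\vee$. So \eqref{low} shows that both quadratic monomials of weight $\gamma$ satisfy \eqref{kill}.

In every case, Lemma \ref{blattner} shows that $\mu_0+\gamma$ has multiplicity at least two in $\pi$.
\end{proof}

\end{document}
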